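\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}_2}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Rationality near the Noether line]{The rationality of the moduli spaces of regular surfaces near the Noether line}
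\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all irreducible components of the moduli spaces of regular minimal surfaces of general type with $K^2<\frac{8}{3}(p_g-3)$ and $(p_g,K^2)\ne(10,18)$ are rational.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

We prove a rationality theorem for the Gieseker moduli spaces in a sector adjacent to the Noether line $K^2=2p_g-4$.

\begin{theorem}\label{main}
Suppose that $K^2<\frac{8}{3}(p_g-3)$ and $(p_g,K^2)\ne(10,18)$. Then every irreducible component of the moduli space of regular minimal surfaces of general type with invariants $(p_g,K^2)$ is rational.
\end{theorem}

A surface $S$ is \textit{regular} if $H^1(\sO_S)=0$. Horikawa \cite{Ho1}, \cite{Ho2} determined the moduli spaces on the two lines $K^2=2p_g-4$ and $K^2=2p_g-3$, and his description shows that their components are unirational. Ma's theorem \cite{Ma2} about curves on $\proj^1\times\proj^1$ gives the rationality of one component when $K^2=2p_g-4$ and $p_g\geq8$ is even. To our knowledge, no other case of Theorem \ref{main} was known. The excluded invariants are those of the double planes branched in degree $12$. The rationality of the moduli space of plane curves of that degree is left open in \cite{BBK}, and we do not settle it here.

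The surfaces $S$ in Theorem \ref{main} carry a genus $2$ fibration over $\proj^1$. This is essentially known (cf.~\cite{Xi3}), and we recall the argument. Noether's inequality gives $p_g\geq7$ and $K^2\geq10$. Since $K^2<3p_g-7$, the canonical map has degree $2$ onto a surface \cite[Th\'eor\`eme 5.5]{Be}, whose degree is at most $K^2/2$. A nondegenerate surface in $\proj^N$ of degree less than $\frac43(N-2)$ is ruled by lines, unless it is the cubic Veronese surface in $\proj^9$ (\cite{Re}). This exception requires $(p_g,K^2)=(10,18)$. So the lines induce a linear pencil $|F|$ on $S$. Each line imposes two conditions on hyperplanes, hence $K-aF$ is effective for some $a\geq(p_g-2)/2$, and $K^2\geq aK\cdot F$. It follows that $K\cdot F\leq5$, with equality only if $p_g>18$. The index theorem $K^2F^2\leq(K\cdot F)^2$ and the evenness of $K\cdot F+F^2$ now show that $F^2=0$ and that $F$ has genus $2$ or $3$. In genus $3$ the slope inequality \cite{Xi2} reads $K^2+16\geq\frac83(p_g+3)$, contrary to our assumption.

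Write $\chi=\chi(\sO_S)$. In the moduli space of minimal surfaces of general type with invariants $(\chi,K^2)$, let $\sG$ be the locus of surfaces having a genus $2$ fibration over $\proj^1$. We have seen that Theorem \ref{main} is contained in the next one.

\begin{theorem}\label{main'}
If $\chi\geq8$ and $K^2\leq3\chi-6$, then $\sG$ has at most two irreducible components. They are rational, of dimension $11\chi-2K^2-5$.
\end{theorem}

Moduli of genus $2$ fibrations have been studied by Xiao \cite{Xi1}, Seiler \cite{Se}, and Catanese and Pignatelli \cite{CP}, \cite{Pi}. In Section \ref{sec: deformation} we show that the building data of \cite{CP} deform freely in our range. In Section \ref{sec: branch} we deduce that each component of $\sG$ is birational to the quotient of a projective bundle over a symmetric product. The two possible types of components extend those found by Horikawa. Section \ref{sec: symmetric} proves the rationality for $K^2\geq2\chi-3$, and Section \ref{sec: small} treats the three remaining lines. In these two sections the linear fibers supply the variables needed to make a stably rational quotient of the base rational. This technique was used for symmetric products of $\F_1$ in \cite{Ma1}.

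The ground field is $\C$. We put
\begin{equation}
n=\chi+1, \qquad \tau=K^2-2\chi+6, \qquad m=2n+2\tau.
\end{equation}
A genus $2$ fibration over $\proj^1$ has $\tau\geq0$, so our standing assumption is that $n\geq9$ and $0\leq\tau<n$. The Hirzebruch surfaces are denoted by $\F_d$. For any ruled surface we write $\pi$ for the projection to $\proj^1$ and $F$ for a fiber. Quotients are rational quotients, and $\sim$ means birational equivalence. An action is \textit{almost free} if a general point has trivial stabilizer.

\section{Deformation of the relative canonical algebra}\label{sec: deformation}

We first state the structure theorem of Catanese and Pignatelli (\cite[Theorem 4.13]{CP}, see also \cite[\S1]{Pi}). Let $f:S\to\proj^1$ be a relatively minimal genus $2$ fibration. The bundles $V_1=f_{\ast}\omega_{S/\proj^1}$ and $V_2=f_{\ast}\omega_{S/\proj^1}^{2}$ have ranks $2$, $3$ and degrees $n$, $3n+\tau$. The multiplication map $\sigma:\Sym^2V_1\to V_2$ is injective, and its cokernel is $\sO_T$ for an effective divisor $T$ of degree $\tau$. If $u,v$ is a local basis of $V_1$, the expression
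\begin{equation}
Q=\sigma(u^2)\sigma(v^2)-\sigma(uv)^2
\end{equation}
gives a section of $\Sym^2V_2\otimes(\det V_1)^{-2}$, which defines a conic bundle $Y\subset\proj V_2$. We set
\begin{equation}
L=\det V_2\otimes(\det V_1)^{-2}, \qquad \sA=\pi_{\ast}\sO_Y(3)\otimes L^{-2}.
\end{equation}
Thus $\sA$ is the quotient of $(\Sym^3V_2)(-m)$ by the multiples of $Q$. It has rank $7$ and degree $7n-5\tau$. The relative canonical model of $S$ is a double cover of $Y$ defined by a section $w\in H^0(\sA)$. It is branched along the curve $\Delta=\{w=0\}$ and at one singular point of $Y$ over each point of $T$. Conversely, data $(V_1,V_2,\sigma,w)$ of this kind define a flat family over $\proj^1$ of complete intersections of type $(2,6)$ in $\proj(1,1,2,3)$. If its total space has only rational double points, it is the relative canonical model of a genus $2$ fibration with these data.

These data describe a rational curve in a smooth stack. Let $R$ be the variety of pairs $(\sigma,w)$, where $\sigma:\Sym^2\C^2\to\C^3$ has rank at least $2$ and $w$ is a cubic modulo the multiples of $Q$. Since $Q\neq0$ for such $\sigma$, the variety $R$ is a vector bundle over an open set of $\C^9$. The group $\Gamma=\GL_2\times\GL_3$ acts on $R$, the action on $w$ being twisted by the character which defines $L^{-2}$. Then $(V_1,V_2,\sigma,w)$ is a morphism $\varphi:\proj^1\to[R/\Gamma]$.

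Let $\sH$ be the algebraic stack of those morphisms $\varphi$ for which $V_1$, $V_2$ have degrees $n$, $3n+\tau$, and for which, at the generic point of $\proj^1$, the map $\sigma$ is invertible and $w$ has six distinct zeros on the conic. The above construction works in families, and having only rational double points is an open condition. Therefore the surfaces obtained from any dense open substack of $\sH$ are dense in $\sG$.

The deformations of $\varphi\in\sH$ are governed by the pullback $\fg\to\sT$ of the tangent complex of $[R/\Gamma]$. Here $\fg=\End V_1\oplus\End V_2$, and $\sT$ fits into an exact sequence of vector bundles
\begin{equation}
0\to\sA\to\sT\to\Hom(\Sym^2V_1,V_2)\to0.
\end{equation}
Let $\eta$ be the geometric generic point of $\proj^1$, and let $B_d$ be the space of binary forms of degree $d$ in $u,v$ over its residue field. We use $\sigma$ to identify $(V_2)_{\eta}$ with $B_2$ and $\sA_{\eta}$ with $B_6$, so that $w$ becomes a squarefree sextic. For $a\in\gl=(\End V_1)_{\eta}$, let $\hat a\in\fg_{\eta}$ be the pair formed by $a$ and the induced derivation of $B_2$. This pair annihilates $\sigma$, and its image in $\sT_{\eta}$ is
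\begin{equation}\label{eqn: action}
a\cdot w=a(w)-2\,{\rm tr}(a)\,w\in B_6.
\end{equation}
The map $a\mapsto a\cdot w$ is injective, with image $B_1w_u+B_1w_v$, where $w_u,w_v$ are the partial derivatives. Moreover $\End V_2\to\Hom(\Sym^2V_1,V_2)$ is an isomorphism at $\eta$. Hence $\fg\to\sT$ is injective and
\begin{equation}\label{eqn: generic}
(\sT/\fg)_{\eta}=B_6/(\gl\cdot w).
\end{equation}
In particular the tangent space of $\sH$ at $\varphi$ is $H^0(\sT/\fg)$, and the obstructions lie in $H^1(\sT/\fg)$.

We choose a splitting
\begin{equation}
V_2=\sO(e_0)y_0\oplus\sO(e_1)y_1\oplus\sO(e_2)y_2, \qquad e_0\leq e_1\leq e_2,
\end{equation}
and denote by $\Sigma\subset\proj V_2$ the section $\{y_1=y_2=0\}$. Let $\sB\subset\sA$ be the image of the five summands of $(\Sym^3V_2)(-m)$ which correspond to the monomials $y_iy_jy_2$ with $(i,j)\ne(0,0)$. Each of them has degree at least
\[ e_0+e_1+e_2-m=n-\tau>0, \]
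so $\sB$ is globally generated. The binary quadrics $y_1,y_2$ have a common factor exactly when $\Sigma\subset Y$, and in that case we take the factor to be $u$. Then
\begin{equation}\label{eqn: B}
\sB_{\eta}=y_2B_4 \quad \text{if } \Sigma\not\subset Y, \qquad \sB_{\eta}=uy_2B_3 \quad \text{if } \Sigma\subset Y.
\end{equation}
We shall use repeatedly that a generically surjective map of coherent sheaves on $\proj^1$ is surjective on $H^1$.

\begin{lemma}\label{free}
Let $\varphi\in\sH$. If $\Sigma\subset Y$ and $\Sigma\not\subset\Delta$, then $\sA$ is globally generated. In all other cases $\sB\to\sT/\fg$ is generically surjective. Consequently $H^1((\sT/\fg)(-1))=0$.
\end{lemma}

\begin{proof}
In the first case $w|_{\Sigma}$ is a nonzero section of $\sO(3e_0-m)$. Hence all summands of $(\Sym^3V_2)(-m)$ have nonnegative degree.

In the other cases, \eqref{eqn: B} says that $\sB_{\eta}$ consists of the sextics vanishing on a subscheme $Z$ of length $2$ or $3$. By \eqref{eqn: generic} we have to show that $B_1w_u+B_1w_v$ maps onto $H^0(\sO_Z(6))$. As $w$ is squarefree, the pencil $\langle w_u,w_v\rangle$ has a basis $h_0,h_1$ with $h_0$ invertible on $Z$. Put $h=h_1/h_0\in\sO_Z$, and let $s$ be an affine coordinate near $Z$. The image in question is identified with the span of $1,s,h,sh$ in $\sO_Z$. This is everything when $Z$ has length $2$.

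When $Z$ has length $3$ we have $\Sigma\subset\Delta$. If the span is a proper subspace, both $h$ and $sh$ lie in $\langle1,s\rangle$, so that $h$ is constant. But $u$ divides $w$ exactly once, and hence $w_u,w_v$ are linearly independent modulo $u^2$. Since $Z$ contains $\{u^2=0\}$, the function $h$ is not constant.

Thus in every case a globally generated sheaf maps to $\sT/\fg$ with torsion cokernel. This gives the last assertion.
\end{proof}

We call $\varphi$ \textit{simple} if $T$ is reduced, the fibers of $Y$ over $T$ are pairs of distinct lines, and $\Delta$ is a smooth curve without vertical components which avoids the nodes of these fibers.

\begin{lemma}\label{simple}
The stack $\sH$ is smooth, and a general point of each of its components is simple.
\end{lemma}

\begin{proof}
We argue as for free rational curves on varieties (cf.~\cite[II.3]{Ko}). The obstructions to deforming $\varphi$ with a prescribed deformation of its value at one point lie in $H^1((\sT/\fg)(-1))$. Hence $\sH$ is smooth, and so is the evaluation map $\sH\times\proj^1\to[R/\Gamma]$.

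Let $D\subset R$ be the locus where $\sigma$ is not invertible or the sextic is not squarefree. Let $D^{\circ}\subset D$ consist of the points of the following two kinds: either the conic is a pair of distinct lines on which $w$ has six distinct zeros, or $\sigma$ is invertible and $w$ has one double and four simple zeros. Then $D^{\circ}$ is smooth of codimension $1$ in $R$, while $D\setminus D^{\circ}$ has codimension at least $2$. The same holds for their inverse images in $\sH\times\proj^1$. So a general $\varphi$ avoids $D\setminus D^{\circ}$, and by generic smoothness it meets $D^{\circ}$ transversely. Transversality at the points of the first kind means that $T$ is reduced. At the points of the second kind it means that $\Delta$ is smooth.
\end{proof}

From now on, a \textit{general} $\varphi$ is a simple point of $\sH$ near which the splitting types of $V_1$ and $V_2$ are constant. These points are dense in $\sH$.

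\begin{lemma}\label{balanced}
Let $\varphi$ be general.

$(1)$ If $H^1(\sA)=0$, then $\proj V_1$ is isomorphic to $\F_0$ or $\F_1$.

$(2)$ Assume that $\sB\to\sT/\fg$ is generically surjective, and let $i\in\{0,1\}$. If there is an $a\in\gl$ such that $a\cdot w\in\sB_{\eta}$ and the coefficient of $y_i$ in $a(y_2)$ is nonzero, then $e_2\leq e_i+1$.
\end{lemma}

\begin{proof}
A family of bundles on $\proj^1$ of constant splitting type over a smooth base is locally constant. Hence the Kodaira--Spencer map $H^0(\sT/\fg)\to H^1(\fg)$ vanishes. For any subsheaf $\fp\subset\fg$, the sequence $0\to\fg/\fp\to\sT/\fp\to\sT/\fg\to0$ therefore yields an injection
\begin{equation}\label{eqn: injection}
H^1(\fg/\fp)\hookrightarrow H^1(\sT/\fp).
\end{equation}

For (1) we take $\fp=\End V_2$. The map $\sA\to\sT/\fp$ is an isomorphism at $\eta$, so $H^1(\sT/\fp)=0$. Thus $H^1(\End V_1)=0$.

For (2) we let $\fp$ be the kernel of the projection $\fg\to\Hom(\sO(e_2),\sO(e_i))$. The class of $a\cdot w$ in $(\sT/\fp)_{\eta}$ is that of $\hat a$, and it spans the line $(\fg/\fp)_{\eta}$. So $\sB\to\sT/\fp$ is generically surjective, and \eqref{eqn: injection} gives $H^1(\sO(e_i-e_2))=0$.
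\end{proof}

\section{Two types of branch curves}\label{sec: branch}

In this section we turn Theorem \ref{main'} into a problem of invariant theory. Let $\varphi$ be simple. Near a point $t=0$ of $T$ we can choose $u,v$ so that $V_2$ has the basis $u^2$, $v^2$, $uv/t$. Hence $Y$ has an $A_1$-point over each point of $T$. Its minimal resolution $\widetilde{Y}$ is the blow-up of $\proj V_1$ at two distinct points on each of the $\tau$ fibers over $T$. The singular fibers of $\widetilde{Y}$ are chains $E_i+N_i+E_i'$ with self-intersections $-1,-2,-1$. The surface $S$ is obtained from the double cover of $\widetilde{Y}$ branched along $\Delta+\sum N_i$ by contracting the curves over the $N_i$. If $\xi$ is the class of $\sO_Y(1)$, we have
\begin{equation}\label{eqn: classes}
K_Y=-\xi+(n+\tau-2)F, \qquad \Delta=3\xi-mF.
\end{equation}
In particular $\Delta\cdot E_i=\Delta\cdot E_i'=3$ and $\Delta\cdot N_i=0$.

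\begin{lemma}\label{components}
Let $\varphi$ be simple and let $D$ be an irreducible component of $\Delta$. If $D$ is a section, or if $y_2$ vanishes on $D$, then $D=\Sigma$. In that case $e_0=(n+\tau)/2$ is an even integer and $\Sigma^2=-e_0$.
\end{lemma}

\begin{proof}
Since $\Delta$ is smooth, $(\Delta-D)\cdot D=0$. Suppose that $D$ is a section, and put $e=\xi\cdot D$. Then $D^2=3e-m$, and adjunction with \eqref{eqn: classes} gives $2e=n+\tau$ and $D^2=-e$. The curve on $S$ over $D$ has self-intersection $-e/2$, so $e$ is even. The coefficient of $y_iy_j$ in $Q$ has degree $e_i+e_j-2n$. As $Q$ is not divisible by $y_2$, we must have $e_1\geq n>e$. Hence $y_1$ and $y_2$, which are sections of $\xi-e_1F$ and $\xi-e_2F$, vanish on $D$. Thus $D=\Sigma$ and $e=e_0$.

Suppose next that $y_2$ vanishes on $D$ and that $D$ is not a section. Then $D\cdot F=2$, and the divisor of $y_2$ is the sum of $D$ and an effective vertical divisor. Since $y_1$ does not vanish identically on $D$, we have $\xi\cdot D\geq2e_1$. Therefore
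\[
(\Delta-D)\cdot D\geq(2\xi+(e_2-m)F)\cdot D\geq2(2e_1+e_2-m)\geq2(n-\tau)>0,
\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{two types}
A general $\varphi$ is of one of the following types.

{\rm (I)} $H^1(Y,\sO(\Delta))=0$, and $\proj V_1$ is $\F_0$ for even $n$ and $\F_1$ for odd $n$.

{\rm (II)} $\Sigma\subset\Delta$ and $H^1(Y,\sO(\Delta-3\Sigma))=0$.
\end{lemma}

\begin{proof}
The line bundles in question have nonnegative degree on all components of the fibers, so their cohomology is that of their direct images on $\proj^1$. By Lemma \ref{balanced} (1), type (I) follows once $H^1(\sA)=0$. We note that under \eqref{eqn: action} the matrix ${\rm diag}(\alpha,\beta)$ multiplies $u^6$, $v^6$, $uv^5$ by
\begin{equation}\label{eqn: weights}
4\alpha-2\beta, \qquad 4\beta-2\alpha, \qquad 3\beta-\alpha
\end{equation}
respectively. These linear forms are pairwise independent.

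Suppose that $\Sigma\not\subset Y$. By Lemma \ref{components} the binary forms $w$ and $y_2$ are coprime. Let $\mathfrak{s}\subset\gl$ be the stabilizer of the line spanned by $y_2$. Then $\mathfrak{s}\cdot w$ maps onto $B_6/y_2B_4$. Indeed, if $y_2=uv$ this follows from \eqref{eqn: weights}, and if $y_2=u^2$ it suffices to use the scalars and $u\,\partial/\partial v$. The space $\gl(y_2)$ equals $B_2$ or $uB_1$. It is not contained in $\langle y_1,y_2\rangle$, because $y_1$ and $y_2$ are coprime. So we may choose $a\in\gl$ such that $a(y_2)$ has nonzero coefficient of $y_0$, and then add an element of $\mathfrak{s}$ to achieve $a\cdot w\in y_2B_4=\sB_{\eta}$. Lemmas \ref{free} and \ref{balanced} (2) give $e_2\leq e_0+1$. Hence $3e_0-m\geq n-\tau-2\geq-1$, and $H^1(\sA)=0$.

If $\Sigma\subset Y$ and $\Sigma\not\subset\Delta$, then $H^1(\sA)=0$ by Lemma \ref{free}.

Finally suppose that $\Sigma\subset\Delta$. The sheaf $\sA'=\pi_{\ast}\sO(\Delta-3\Sigma)$ is the saturated subsheaf of $\sA$ with $\sA'_{\eta}=u^3B_3$. If $y_2=u^2$, then $\sB_{\eta}=\sA'_{\eta}$, and so $H^1(\sA')=0$. Otherwise we may write $y_2=uv$. The coefficient of $uv^5$ in $w$ is nonzero because $w$ is squarefree, and that of $u^6$ is nonzero by Lemma \ref{components}. By \eqref{eqn: weights} the diagonal matrices, applied to $w$, fill up $uB_5/u^2vB_3$. So we can add a diagonal matrix to $u\,\partial/\partial v$ to obtain an $a$ with $a\cdot w\in u^2vB_3=\sB_{\eta}$. Since $a(y_2)\equiv u^2$ modulo $y_2$ and $\langle y_1,y_2\rangle=uB_1$, the coefficient of $y_1$ in $a(y_2)$ is nonzero. Therefore $e_2\leq e_1+1$. From $e_1+e_2=(5n+\tau)/2$ we obtain
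\[ 4(3e_1-m)\geq7n-5\tau-6>0. \]
Thus the cubic monomials in $y_1,y_2$ give summands of positive degree. They span $\sA'_{\eta}$, and hence $H^1(\sA')=0$.
\end{proof}

To each type we attach a group $G$ acting on $\proj^1$, a $G$-equivariant bundle $\sP\to\proj^1$ with two-dimensional fibers, and a $G$-linearized vector bundle $\sE$ on an open set $U$ of the symmetric product $S^{\tau}\sP$. We only consider the types which occur for the given $(n,\tau)$.

\smallskip

\noindent\textit{Type} (I). Let $d\in\{0,1\}$ have the parity of $n$. We let $G$ be the group of automorphisms of $\F_d$ preserving the ruling, that is, $\PGL_2\times\PGL_2$ or $\aut(\F_1)$. Let $\sP$ be the $\proj^2$-bundle of divisors of degree $2$ on the fibers of $\F_d$. It is associated with the $G$-linearized bundle $\pi_{\ast}\omega_{\pi}^{-1}$. The centers of the blow-up $\widetilde{Y}\to\F_d$ form a point $z\in S^{\tau}\sP$. The image $C\subset\F_d$ of $\Delta$ is a member of $|\omega_{\pi}^{-3}\otimes\pi^{\ast}\sO(n+\tau)|$ with triple points at these $2\tau$ centers.

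Let $U$ consist of those $z$, given by pairs of distinct points on distinct fibers, for which the line bundle $\sO(\Delta)$ on the blow-up has no $H^1$. Over $U$ the equations of the curves $C$ form a vector bundle $\sE$ of rank $\chi(\sA)=7n-5\tau+7$. To linearize it, we add to $C$ the $\tau$ fibers determined by $z$. This realizes $\sE$, up to a twist by a line bundle, as an invariant subbundle of
\[ U\times H^0(\omega_{\pi}^{-3}\otimes\pi^{\ast}\sO(n+2\tau)). \]
The line bundle appearing here is $G$-linearized. For $d=0$ this holds because $n$ is even, and for $d=1$ it holds for every line bundle \cite[Lemma 2.3]{Ma1}.

\smallskip

\noindent\textit{Type} (II). Put $e=(n+\tau)/2$, and name the curves so that $\Sigma$ meets $E_i$. Contracting first $E_i'$ and then $N_i$ we arrive at $\F_e$, with negative section $\Sigma$. We identify $\F_e\setminus\Sigma$ with the total space of $\sO(e)$, with fiber coordinate $x$. The image of $\Delta-\Sigma$ has an equation $\sum_{j=0}^5a_jx^{5-j}=0$, where $a_j\in H^0(\sO(je))$ and $a_0\ne0$. There is a unique choice of the zero section for which $a_1=0$. Since $e$ is even, the automorphisms of $\F_e$ preserving the zero section form the group $G=\C^{\times}\times\PGL_2$.

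Over each point of $T$ we have blown up a point and a direction transverse to the fiber, in other words the $1$-jet of a local section $x=s(t)$. Let $\sP$ be the vector bundle of $1$-jets of $\sO(e)$. We obtain a point $z\in S^{\tau}\sP$. The curve has multiplicity $3$ at both centers, which means that
\begin{equation}\label{eqn: quintic}
a_0x^5+a_2x^3+a_3x^2+a_4x+a_5\in(x-s(t),t^2)^3
\end{equation}
at each point of $T$. Let $U$ consist of those $z$, lying over $\tau$ distinct points, for which $\sO(\Delta-3\Sigma)$ has no $H^1$ on the blow-up. This vanishing allows $a_0$ and $a_1$ to be prescribed arbitrarily. Hence the polynomials \eqref{eqn: quintic} form a $G$-linearized vector bundle $\sE$ on $U$ of rank $\chi(\sA')+1$. The quotient $\sA/\sA'$ is filtered by $\sO(-e)$, $\sO$, $\sO(e)$, so this rank is $7n-5\tau+5$.

\begin{proposition}\label{quotient}
The locus $\sG$ has at most one irreducible component for each type, and each component is birational to the corresponding quotient $\proj\sE/G$.
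\end{proposition}

\begin{proof}
Here $\proj\sE$ is the bundle of lines in $\sE$, an irreducible variety. Consider its open set where the curve $\Delta$ on the blow-up is smooth, has no vertical component, and is disjoint from the $N_i$. The double covers parametrized by this set are deformations of one another, and so they define a morphism to $\sG$. By Lemma \ref{two types} the union of the images for the two types is dense in $\sG$.

The genus $2$ fibration of a surface in $\sG$ is unique. Indeed, the fibers of two distinct ones would satisfy $(F+F')^2\geq4$ and $K\cdot(F+F')=4$, and the index theorem would give $K^2\leq4$. Hence the surface determines its hyperelliptic involution and the pair $(\widetilde{Y},\Delta)$. In type (II) it also determines $\Sigma$, by Lemma \ref{components}. Conversely $(\widetilde{Y},\Delta)$ determines the surface, as ${\rm Pic}(\widetilde{Y})$ has no torsion. The contractions made above are canonical, so the fibers of our morphism are the $G$-orbits.
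\end{proof}

We shall see that $G$ acts almost freely on $\proj\sE$. Both quotients then have dimension $7n-2\tau=11\chi-2K^2-5$. So it remains to prove that $\proj\sE/G$ is rational.

\section{Symmetric products over a conic}\label{sec: symmetric}

We use the no-name lemma in the following form (\cite{Do}, \cite{CGR}). If a linear algebraic group $G$ acts almost freely on $Z$, and $\mathcal{F}$ is a $G$-linearized vector bundle of rank $r$ on $Z$, then $\mathcal{F}/G\sim\C^r\times(Z/G)$ and $\proj\mathcal{F}/G\sim\proj^{r-1}\times(Z/G)$.

\begin{lemma}\label{stable}
Each of our three groups $G$ has an almost free representation $W$ of dimension at most $12$ such that $(S^{\tau}\sP\times W)/G$ is rational for all $\tau\geq0$.
\end{lemma}

\begin{proof}
The group $\PGL_2={\rm SO}_3$ acts almost freely on $W_0=\C^3\oplus\C^3$, and the invariant field is generated by the three scalar products. For $\PGL_2\times\PGL_2$ we take $W=W_0\times W_0$, and for $\C^{\times}\times\PGL_2$ we take $W=\C\times W_0$, with the factorwise actions. The group $\aut(\F_1)$ is isomorphic to the stabilizer in $\GL_3$ of the first basis vector. We let it act on the space $W$ of $3\times3$ matrices by right multiplication, so that the quotient is given by the first column. In all cases the field $k=\C(W)^G$ is rational.

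The quotient $(\proj^1\times W)/G$ is rational as well. Indeed it is birational to $W/H$, where $H$ is the stabilizer of a point of $\proj^1$. Linear quotients by connected solvable groups are rational \cite{Mi}. This applies to $H$ itself, except when $G=\PGL_2\times\PGL_2$. In that case $W/H$ is the product of $W_0/\PGL_2$ and the quotient of $W_0$ by a Borel subgroup.

The generic fiber of $W\dashrightarrow W/G$ is a $G$-torsor over $k$. Twisting $\sP\to\proj^1$ by it, we obtain a bundle $\sP'\to\Lambda$ over a conic $\Lambda$. We have just seen that $k(\Lambda)$ is rational over $\C$, and we have to show the same for the function field of $S^{\tau}\sP'$. The bundle $\sP$ is a $G$-linearized vector bundle or the projectivization of one. So $\sP'$ is birational to $\Lambda\times\mathbb{A}^2$ over $\Lambda$. The no-name lemma for the symmetric group, applied over $k$, gives
\begin{equation}
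S^{\tau}\sP'\sim S^{\tau}\Lambda\times\mathbb{A}^{2\tau}.
\end{equation}
Now $S^{\tau}\Lambda$ is the twist of $|\sO_{\proj^1}(\tau)|$. For even $\tau$ it is $\proj^{\tau}_k$. For odd $\tau$ it is the Severi--Brauer variety of a matrix algebra over the quaternion algebra of $\Lambda$, and a twisted linear projection shows that it is birational to $\Lambda\times\proj^{\tau-1}$. Hence the function field of $S^{\tau}\sP'$ is purely transcendental over $k$ or over $k(\Lambda)$.
\end{proof}

\begin{proposition}\label{criterion}
The quotient $\proj\sE/G$ is rational in each of the following cases.

$(1)$ $G$ acts almost freely on $S^{\tau}\sP$.

$(2)$ $G$ acts almost freely on $\proj(\sE/\sE_0)$ for an invariant subbundle $\sE_0\subset\sE$ of rank at least $12$.
\end{proposition}

\begin{proof}
Let $Z=U$ in case (1) and $Z=\proj(\sE/\sE_0)$ in case (2). Then $\proj\sE$ is $G$-birational to $\proj\mathcal{F}$ for a linearized bundle $\mathcal{F}$ on $Z$ of rank greater than $12$. In case (1) it is $\sE$, whose rank is at least $2n+10$. In case (2) it is the inverse image in $\sE$ of the tautological line. Hence $\proj\sE/G\sim\proj^r\times(Z/G)$ with $r\geq\dim W$. Two more applications of the no-name lemma, over $Z$ and over $U\times W$, give
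\begin{equation}
W\times(Z/G)\sim(Z\times W)/G\sim\proj^{s}\times\bigl((S^{\tau}\sP\times W)/G\bigr)
\end{equation}
for some $s\geq0$. The right side is rational by Lemma \ref{stable}.
\end{proof}

\begin{lemma}\label{almost free}
If $\tau\geq3$, the action of $G$ on $S^{\tau}\sP$ is almost free.
\end{lemma}

\begin{proof}
We first claim that a general set of $\tau\geq3$ unordered pairs of points of $\proj^1$ has trivial stabilizer in $\PGL_2$. Regard the pairs as lines $\C q_i$ in the orthogonal space $\C^3$ of binary quadrics. The numbers $(q_i,q_j)^2/(q_i,q_i)(q_j,q_j)$ with $i<j$ are distinct and nonzero. So an element of the stabilizer preserves every two-element set of indices, and hence every index. The $q_i$ are then eigenvectors with eigenvalues $\pm1$. They span $\C^3$ and no two are orthogonal, so the element is a scalar in ${\rm SO}_3$. This proves the claim.

Let $g\in G$ fix a general $z\in S^{\tau}\sP$. For $\F_0$ we have $\sP=\proj^1\times|\sO_{\proj^1}(2)|$. By the claim, $g$ is trivial on the second factor. It then fixes $\tau$ points of the first factor, so $g=1$.

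In type (II), a general $1$-jet of $\sO(e)$ at $t$ is the jet of a unique $e$-th power of a linear form. Together with $t$, the zero of that form gives a general pair of points of $\proj^1$. By the claim $g$ lies in $\C^{\times}$, and as it fixes a nonzero jet, $g=1$.

For $\F_1$ the complement of the $(-1)$-curve is the total space of $\sO(1)$, and $G=\GL_2\ltimes H^0(\sO(1))$. Let $h\in\GL_2$ be the image of $g$. The difference of the two points in the $i$-th pair is a vector of $\sO(1)$ defined up to sign. Its inverse lies in $\sO(-1)$, and is a general vector $\pm v_i\in\C^2$. Multiplication by $(\det h)^2$ permutes the $\binom{\tau}{2}$ numbers $\det(v_i,v_j)^2$, so $(\det h)^2$ is a $\binom{\tau}{2}$-th root of unity. For general $z$ no ratio of two of these numbers is such a root. So $h$ preserves every $\pm v_i$, and $h=\pm1$. Thus $g$ has the form $x\mapsto\pm x+l$ with $l\in H^0(\sO(1))$, and it fixes the midpoints of the $\tau$ pairs. Three general points do not lie on the section $2x=l$. Hence the sign is positive, and then $l=0$.
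\end{proof}

\noindent
\textit{Proof of Theorem \ref{main'} for} $\tau\geq3$.
By Lemma \ref{almost free}, Proposition \ref{criterion} (1) applies to each quotient in Proposition \ref{quotient}.
\qed

\section{The case $\tau\leq2$}\label{sec: small}

For $\tau\leq2$ we enlarge the base by keeping a part of the equation of the branch curve, and use Proposition \ref{criterion} (2).

\subsection{Type (II)}

We have $e\geq6$. Expanding \eqref{eqn: quintic} in powers of $x-s(t)$, we see that $a_0$ and $a_2$ are free. The coefficients $a_3$, $a_4$, $a_5$ are prescribed on the divisors $2T$, $4T$, $6T$ respectively, in terms of the preceding ones. Their degrees are at least $18$, so these conditions can always be met. Hence $a_0=a_2=a_3=0$ defines an invariant subbundle $\sE_0$ of rank $9e+2-10\tau\geq12$.

Let $g\in G$ fix a general point of $\proj(\sE/\sE_0)$, normalized by $a_0=1$. It preserves the $2e$ general zeros of $a_2$, so it is an element $\lambda\in\C^{\times}$. Since $a_2$ and $a_3$ are nonzero, $\lambda^2=\lambda^3=1$. Thus $g=1$, and $\proj\sE/G$ is rational.

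\subsection{Type (I) with $n$ odd}

Let $x$ be the fiber coordinate of $\sO(1)\subset\F_1$ and put $b=n+\tau-3\geq6$. The curve $C$ has an equation $\sum_{j=0}^6a_jx^{6-j}=0$ with $\deg a_j=b+j$. At a point $t=0$ of $T$, let $q(x)$ be the monic quadratic polynomial defining the given pair. The equation of $C$ can be written uniquely as $a_0q^3+c_1q^2+c_2q+c_3$, where the $c_i$ have degree at most $1$ in $x$. The triple point conditions say that $t^i$ divides $c_i$. So $a_0$ is free, while $a_{2i-1}$ and $a_{2i}$ are prescribed on $iT$ in terms of the preceding coefficients. Again the degrees are large enough for these conditions to be solvable. Hence $a_0=a_1=0$ defines an invariant subbundle $\sE_0$ of rank $5b+25-11\tau\geq12$.

Let $g\in G$ fix a general point of $\proj(\sE/\sE_0)$. It preserves the $b$ general zeros of $a_0$, so it has the form $x\mapsto\lambda x+l$ with $l\in H^0(\sO(1))$. It also preserves the rational section $x=-a_1/(6a_0)$, the barycenter of $C$ in the fibers. This section has poles, so $\lambda=1$ and then $l=0$. Therefore $\proj\sE/G$ is rational.

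\subsection{Type (I) with $n$ even}

Now $C\subset\proj^1\times\proj^1$ has bidegree $(6,n+\tau)$ and $n\geq10$. For $\tau=0$ the space $\proj\sE$ is the complete linear system, whose general member has trivial stabilizer. Ma \cite{Ma2} proved that $|\sO(a,b)|/(\PGL_2\times\PGL_2)$ is rational if $ab$ is even and $a\ne b$, which covers this case.

For $\tau=1,2$ let $\sE_0$ consist of the curves $C$ containing each fiber over $T$ with multiplicity at least $3$. Its rank is $7(n-2\tau+1)\geq12$. The quotient $\sE/\sE_0$ records the equation of $C$ modulo $t^3$ at each point $t=0$ of $T$, and these jets can be chosen independently. If the pair on the fiber is $uv=0$, a general jet is, up to a scalar,
\begin{equation}\label{eqn: jet}
u^3v^3+t\,u^2v^2(\alpha u^2+\beta uv+\gamma v^2)+t^2uv\sum_{j=0}^{4}\delta_ju^{4-j}v^j.
\end{equation}
The stabilizer in $G$ of the fiber and the pair is generated by $t\mapsto\lambda t/(1+ct)$, by $u\mapsto\mu u$, and by the exchange of $u$ and $v$. The first two operations replace $(\alpha,\beta,\gamma)$ by
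\[ (\lambda\mu\alpha,\ \lambda\beta+(n+\tau)c,\ \lambda\mu^{-1}\gamma). \]
So we can normalize $(\alpha,\beta,\gamma)=(1,0,1)$. The group preserving this normal form is $(\mathbb{Z}/2)^2$, generated by $\lambda=\mu=-1$ and the exchange. It acts faithfully on the remaining coefficients, by $\delta_j\mapsto(-1)^j\delta_j$ and $\delta_j\mapsto\delta_{4-j}$. Hence a general jet \eqref{eqn: jet} has trivial stabilizer. Moreover two general jets are inequivalent, since $\delta_2$ is an invariant of the normal form.

It follows that an element of $G$ fixing a general point of $\proj(\sE/\sE_0)$ preserves each fiber over $T$, and is therefore trivial. By Proposition \ref{criterion} (2) the quotient $\proj\sE/G$ is rational. This finishes the proof of Theorem \ref{main'}, and with it that of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{Be} A.~Beauville, \textit{L'application canonique pour les surfaces de type g\'en\'eral.} Invent. Math. \textbf{55} (1979), 121--140.

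\bibitem{BBK} C.~B\"ohning, H.-C.~Graf von Bothmer and J.~Kr\"oker, \textit{Rationality of moduli spaces of plane curves of small degree.} Experiment. Math. \textbf{18} (2009), 499--508.

\bibitem{CP} F.~Catanese and R.~Pignatelli, \textit{Fibrations of low genus, I.} Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 1011--1049.

\bibitem{CGR} V.~Chernousov, P.~Gille and Z.~Reichstein, \textit{Resolving $G$-torsors by abelian base extensions.} J. Algebra \textbf{296} (2006), 561--581.

\bibitem{Do} I.~Dolgachev, \textit{Rationality of fields of invariants.} Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 2, Amer. Math. Soc., 1987, 3--16.

\bibitem{Ho1} E.~Horikawa, \textit{Algebraic surfaces of general type with small $c_1^2$, I.} Ann. of Math. \textbf{104} (1976), 357--387.

\bibitem{Ho2} E.~Horikawa, \textit{Algebraic surfaces of general type with small $c_1^2$, II.} Invent. Math. \textbf{37} (1976), 121--155.

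\bibitem{Ko} J.~Koll\'ar, \textit{Rational curves on algebraic varieties.} Springer, 1996.

\bibitem{Ma1} S.~Ma, \textit{The rationality of the moduli spaces of trigonal curves of odd genus.} J. Reine Angew. Math. \textbf{683} (2013), 181--187.

\bibitem{Ma2} S.~Ma, \textit{Rationality of fields of invariants for some representations of ${\rm SL}_2\times{\rm SL}_2$.} Compos. Math. \textbf{149} (2013), 1225--1234.

\bibitem{Mi} T.~Miyata, \textit{Invariants of certain groups, I.} Nagoya Math. J. \textbf{41} (1971), 69--73.

\bibitem{Pi} R.~Pignatelli, \textit{Some (big) irreducible components of the moduli space of minimal surfaces of general type with $p_g=q=1$ and $K^2=4$.} Rend. Lincei Mat. Appl. \textbf{20} (2009), 207--226.

\bibitem{Re} M.~Reid, \textit{Surfaces of small degree.} Math. Ann. \textbf{275} (1986), 71--80.

\bibitem{Se} W.~K.~Seiler, \textit{Moduli spaces of surfaces of general type with a fibration by genus two curves.} Math. Ann. \textbf{301} (1995), 771--812.

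\bibitem{Xi1} G.~Xiao, \textit{Surfaces fibr\'ees en courbes de genre deux.} Lecture Notes in Math. \textbf{1137}, Springer, 1985.

\bibitem{Xi2} G.~Xiao, \textit{Fibered algebraic surfaces with low slope.} Math. Ann. \textbf{276} (1987), 449--466.

\bibitem{Xi3} G.~Xiao, \textit{Hyperelliptic surfaces of general type with $K^2<4\chi$.} Manuscripta Math. \textbf{57} (1987), 125--148.

\end{thebibliography}

\end{document}
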